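\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{qn}{Question}
\numberwithin{equation}{section}

\begin{document}

\title[When the strong BMV property forces commutation]{When the strong Bessis--Moussa--Villani property forces commutation: a complete classification}
\author{Claude}
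\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_{m,l}(A,B)$ be the coefficient of $t^l$ in $(A+tB)^m$, for bounded self-adjoint operators $A,B$ and fixed $l\ge2$. Damase and Khare proved that positivity of $S_{m,l}(A,B)$ for infinitely many $m$ forces $A^2B=BA^2$, provided that $B\ge0$ and the nonzero spectrum of $A$ is discrete. We find the optimal form of both hypotheses.
(a)~The implication holds for all $B\ge0$ if and only if $\sigma(A^2)$ contains no strictly increasing infinite sequence.
(b)~For odd $l$, the same condition suffices for all self-adjoint $B$, which is new even for matrices. For even $l$, the sign condition on $B$ can be dropped only when $A^2$ is scalar.

A spectral hypothesis is needed even if positivity is assumed for every $m$. For each $N$ we construct noncommuting positive invertible operators with $S_{m,l}(A,B)\ge0$ for all $2\le l\le N$ and all $m\ge l$. Consequently, a set of orders $l$ detects the commutation of positive operators if and only if it contains $1$ or is infinite.
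\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{From traces to operators}

Throughout, operators are bounded and act on complex Hilbert spaces, and inner products are linear in the second argument. We write $T>0$ if $T$ is positive and invertible, and $[t^l]$ for the coefficient of $t^l$ in a power series. The \emph{Hurwitz products} of $A$ and $B$ are
\[
S_{m,l}(A,B):=[t^l]\,(A+tB)^m,\qquad m\ge l\ge0.
\]

In the form given to it by Lieb and Seiringer \cite{LS}, the Bessis--Moussa--Villani (BMV) conjecture \cite{BMV} says that Hurwitz products of positive matrices have nonnegative trace. It was proved by Stahl \cite{Stahl}. The Hurwitz products themselves need not be positive \cite{LS2}, and Damase and Khare \cite{DK} recently showed that their positivity is a test for commutation. An earlier test of this kind, using $A^mB+BA^m$, is due to Uchiyama \cite{Uchiyama}. Following \cite{DK}, we say that a self-adjoint pair $(A,B)$ has the \emph{strong BMV property of order $l$} if $S_{m,l}(A,B)\ge0$ for infinitely many $m\ge l$.

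\begin{theorem}[{Damase--Khare, \cite[Section 1.2]{DK}}]\label{TDK}
Let $(A,B)$ have the strong BMV property of order $l$. Then $A^2B=BA^2$ in each of the following cases:
\begin{enumerate}
\item $l=1$;
\item $l\ge2$, $B\ge0$, and $\sigma(A)\setminus\{0\}$ is discrete.
\end{enumerate}
In both cases, if $S_{m,l}(A,B)\ge0$ for all $m\ge l$, then $AB=BA$.
\end{theorem}

Since the first case has no side conditions, one is led to ask:

\begin{qn}\label{Q}
Let $l\ge2$.
\begin{enumerate}
\item Can the spectral hypothesis in Theorem~\ref{TDK}(2) be removed? If not, for exactly which $A$ is the theorem true?
\item Can the hypothesis $B\ge0$ be removed?
\item For arbitrary $A,B\ge0$, does positivity of $S_{m,l}(A,B)$ for \emph{all} $m\ge l$ force $AB=BA$?
\end{enumerate}
\end{qn}

We answer all three parts.

\subsection{The optimal hypotheses}

A set of real numbers satisfies the \emph{ascending chain condition} (ACC) if it contains no strictly increasing infinite sequence. Equivalently, each of its nonempty subsets has a largest element. If $\sigma(A)\setminus\{0\}$ is discrete, then $\sigma(A^2)$ satisfies ACC. The converse fails, as ACC allows accumulation from above at nonzero points; an example is $\{1\}\cup\{1+1/n:n\ge1\}$.

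\begin{utheorem}\label{TA}
Fix $l\ge2$ and a self-adjoint operator $A$. The following are equivalent:
\begin{enumerate}
\item Every $B\ge0$ such that $(A,B)$ has the strong BMV property of order $l$ commutes with $A^2$.
\item $\sigma(A^2)$ satisfies ACC.
\end{enumerate}
If $l$ is odd, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{2}
\item Every self-adjoint $B$ such that $(A,B)$ has the strong BMV property of order $l$ commutes with $A^2$.
\end{enumerate}
If $l$ is even, then {\rm(3)} holds if and only if $A^2$ is scalar. Finally, if {\rm(2)} fails, then a single operator $B\ge0$ violates {\rm(1)} for all $l\ge2$ at once.
\end{utheorem}

The criteria of \cite{DK} for full commutation extend to the same setting.

\begin{utheorem}\label{TB}
Let $l\ge2$, let $A,B$ be self-adjoint, and suppose $\sigma(A^2)$ satisfies ACC.
\begin{enumerate}
\item Suppose $l$ is odd or $B\ge0$. If $S_{m,l}(A,B)\ge0$ for infinitely many $m$ of each parity, then $AB=BA$.
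\item If $B\ge0$, the following are equivalent:
{\rm(a)}~$S_{m,l}(A,B)\ge0$ for all $m\ge l$;
{\rm(b)}~this holds for infinitely many $m$ with $m-l$ odd;
{\rm(c)}~$AB=BA$, and $B$ vanishes on the spectral subspace of $A$ for $(-\infty,0)$.
\end{enumerate}
\end{utheorem}

\subsection{Positivity for all exponents}

The counterexamples in Theorem~\ref{TA} exist for every $A$ that fails ACC, but they are only guaranteed to give positivity along a sparse set of exponents. Our last theorem gives a negative answer to Question~\ref{Q}(3).

\begin{utheorem}\label{TC}
For every $N\ge2$ there are operators $A,B>0$ on a separable Hilbert space, with $1-A$ positive and compact, such that
\begin{equation}\label{Eall}
AB\ne BA\qquad\text{and}\qquad S_{m,l}(A,B)\ge0\quad\text{for all }2\le l\le N,\ m\ge l.
\end{equation}
Moreover, for every $A\ge0$ whose spectrum contains an interval of positive length, there exists $B>0$ satisfying \eqref{Eall}.
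\end{utheorem}

The abstract of \cite{DK} announces the commutation result for elements of any $C^*$-algebra, without mentioning the spectral hypothesis that the theorems of that paper contain. Theorem~\ref{TC} shows that the unrestricted statement is false for every $l\ge2$. It also settles which sets of orders detect commutation.

\begin{corollary}
For a set $\mathcal L$ of positive integers, the following are equivalent:
\begin{enumerate}
\item Any $A,B\ge0$ with $S_{m,l}(A,B)\ge0$ for all $l\in\mathcal L$ and $m\ge l$ commute.
\item $1\in\mathcal L$, or $\mathcal L$ is infinite.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{TC} gives $(1)\Rightarrow(2)$. If $1\in\mathcal L$, use Theorem~\ref{TDK}(1). If $\mathcal L$ is infinite, apply Theorem~\ref{TDK}(1) to $(B,A)$, noting that $S_{l+1,l}(A,B)=S_{l+1,1}(B,A)$. Then $A$ commutes with $B^2$, and hence with $B$.
\end{proof}

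\begin{remark}
We record three further consequences.
\begin{enumerate}
\item By passing to a faithful representation, the commutation conclusions of Theorems~\ref{TA} and~\ref{TB} hold under ACC in every $C^*$-algebra.
\item For $A>0$ and $m\ge1$, it is shown in \cite[Section 3.1]{DK} that
\[
(-1)^l[t^l](A+tB)^{-m}=A^{-1/2}S_{m-1+l,l}(A^{-1},A^{-1/2}BA^{-1/2})A^{-1/2}.
\]
So for negative exponents, the optimal hypothesis in Theorem~\ref{TA} is that $\sigma(A)$ contains no strictly \emph{decreasing} infinite sequence.
\item Take $H_0=-A$ and $H_1=B$ from Theorem~\ref{TC}. Summing the exponential series gives $(-1)^l\frac{d^l}{dt^l}e^{-\beta(H_0+tH_1)}\big|_{t=0}\ge0$ for all $\beta>0$ and $2\le l\le N$. Thus the first-order commutation criterion via Gibbs weights in \cite{DK} fails at every higher order.
\end{enumerate}
\end{remark}

\subsection{Methods and remaining questions}

For $B\ge0$, the sufficiency of ACC rests on the idea of \cite[Section 4]{DK}: at an isolated top eigenvalue, the leading asymptotics in $m$ produce a negative Schur complement. Such asymptotics were studied earlier for traces by Fleischhack and Friedland \cite{FF}. For indefinite $B$ these leading terms can all vanish, and we go further into the expansion using analytic perturbation theory \cite{Kato}.

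The counterexamples start from a different observation. If the top eigenvalue is replaced by two eigenvalues with a suitably tuned coupling, then the Schur complement becomes positive in one direction. Placing such two-level systems above a given pair $(A,B)$ restores positivity for a range of large $m$. Each new system eventually loses positivity itself and must be repaired by a higher one. This is why an infinite ascending chain is needed.

We do not know whether a spectral hypothesis is needed when $A,B$ lie in a finite von Neumann algebra, or when positivity is assumed for all positive and all negative exponents simultaneously.

\subsection*{Organization}
Section~\ref{S2} proves Theorem~\ref{TB} and the sufficiency of ACC. Section~\ref{S3} sets up the two-level model. We use it in Section~\ref{S4} to complete the proof of Theorem~\ref{TA}, and in Section~\ref{S5} to prove Theorem~\ref{TC}.

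\section{Commutation under the ascending chain condition}\label{S2}

Here and below, the variable $t$ is real whenever it appears inside an inner product or an adjoint.

\subsection{The top of the spectrum}

\begin{prop}\label{Ptop}
Let $l\ge2$ and let $A,B$ be self-adjoint, with $l$ odd or $B\ge0$. Suppose $\sigma(A)\subseteq\{\pm1\}\cup(-c,c)$ with $0<c<1$, and let $P_\pm$ be the projection onto $\ker(A\mp1)$. Assume that $S_{m,l}(A,B)\ge0$ for infinitely many $m$.
\begin{enumerate}
\item Then $B$ commutes with $P:=P_++P_-$.
\item If infinitely many of these $m$ are even and infinitely many are odd, then $B$ commutes with $P_+$.
\item If $B\ge0$ and $m-l$ is odd for infinitely many of these $m$, then $BP_-=0$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Reduction to a polynomial in $m$.}
Let $\cM=\ran P$. Let $R_\pm$ equal $(\pm1-A)^{-1}$ on $\ker P_\pm$ and $0$ on $\ran P_\pm$, so that $\pm R_\pm\ge0$. For small $t$, the Riesz projection of $A+tB$ near $\pm1$ is analytic in $t$:
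\[
P_\pm(t)=P_\pm+t(R_\pm BP_\pm+P_\pm BR_\pm)+O(t^2).
\]
Hence the operator
\[
V_\pm(t):=P_\pm(t)P_\pm\big(P_\pm P_\pm(t)P_\pm\big)^{-1/2}=P_\pm+tR_\pm BP_\pm+O(t^2),
\]
with the inverse taken on $\ran P_\pm$, maps $\ran P_\pm$ isometrically onto $\ran P_\pm(t)$. On $\ran P_\pm$ we have
\[
\pm V_\pm(t)^*(A+tB)V_\pm(t)=1\pm tP_\pm BP_\pm\pm t^2P_\pm BR_\pm BP_\pm+O(t^3)=:e^{tL_\pm(t)}.
\]
The operator $L:=L_+\oplus L_-$ on $\cM$ is self-adjoint and analytic in $t$. We have $L(t)=b+tC+O(t^2)$, where
\begin{equation}\label{EbC}
b=P_+BP_+-P_-BP_-,\qquad C=\sum_\pm P_\pm B(\pm R_\pm)BP_\pm-\tfrac12b^2.
\end{equation}
For a vector $v$, put
\[
x_v(t):=\sum_\pm V_\pm(t)^*v=Pv+t\sum_\pm P_\pm BR_\pm v+O(t^2)\in\cM.
\]

Fix a parity that occurs infinitely often among the given $m$. For $m$ of this parity let $\varepsilon=P_++(-1)^mP_-$; this operator commutes with $L$. The rest of the spectrum contributes $\frac1{2\pi i}\oint_{|z|=c}z^m(z-A-tB)^{-1}dz$ to $(A+tB)^m$. Therefore
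$\ip{u,S_{m,l}(A,B)v}=\Phi_m(u,v)+O(c^m)$, where
\begin{equation}\label{EPhi}
\Phi_m(u,v):=\sum_{i=0}^l\frac{m^i}{i!}\,[t^{l-i}]\ip{x_u,\varepsilon L^ix_v}.
\end{equation}
A real polynomial that is at least $-o(1)$ along a sequence tending to $+\infty$ is eventually nonnegative. So for fixed $u,v$ and all large $m$,
\begin{equation}\label{ECS}
\Phi_m(u,u)\ge0,\qquad|\Phi_m(u,v)|^2\le\Phi_m(u,u)\,\Phi_m(v,v).
\end{equation}
The coefficient of $m^l$ in the first inequality gives
\begin{equation}\label{Esign}
\varepsilon b^l\ge0.
\end{equation}
Under the assumptions of (3), this yields $-(P_-BP_-)^l\ge0$. Then $P_-BP_-=0$, so $BP_-=0$, which proves (3).

\medskip\noindent\textbf{Step 2: Depth.}
Say that an $\cM$-valued power series $y(t)$ has \emph{depth $\ge j$} if $L^iy=O(t^i)$ for $0\le i\le j$. In that case, for all $i\ge0$,
\begin{equation}\label{Edepth}
L^iy=O(t^{\min(i,j)}),\qquad\ip{y,\varepsilon L^iy}=O(t^{\min(i,2j)}).
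\end{equation}

\smallskip\noindent\emph{Claim. Let $x_v=t^sy$ with $s\in\{0,1\}$ and $y$ of depth $\ge j$. Put $z=[t^j]L^jy$, $k=s+j$ and $p=l-2s-4j$. Suppose that $k\ge1$, and that either $p\ge1$, or $p=0$ and $z\perp\ker b$. Then $bz=0$; that is, $y$ has depth $\ge j+1$.}
\smallskip

Indeed, for $u\in\cM$, \eqref{EPhi} and \eqref{Edepth} give
\begin{align*}
\Phi_m(u,u)&=\frac{m^l}{l!}\ip{b^{k+j}u,\varepsilon b^p\,b^{k+j}u}+O(m^{l-1}),\\
\Phi_m(u,v)&=\frac{m^{l-k}}{(l-k)!}\ip{b^{k+j}u,\varepsilon b^pz}+O(m^{l-k-1}),\\
\Phi_m(v,v)&=\frac{m^{l-2k}}{(l-2k)!}\ip{z,\varepsilon b^pz}+O(m^{l-2k-1}).
\end{align*}
In these formulas we may replace $z$ by its projection $z'$ onto $(\ker b)^\perp$. On that subspace, $\varepsilon b^p$ is positive and injective, by \eqref{Esign} and since $p\equiv l\pmod2$. Compare the coefficients of $m^{2l-2k}$ in \eqref{ECS}, and then let $b^{k+j}u\to z'$. With $\theta=\ip{z',\varepsilon b^pz'}$, we get
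\[
\frac{\theta^2}{(l-k)!^2}\le\frac{\theta^2}{l!\,(l-2k)!}.
\]
Since $(l-k)!^2<l!\,(l-2k)!$, we have $\theta=0$. So $z'=0$, proving the claim.

\medskip\noindent\textbf{Step 3: Proof of (1) for $B\ge0$.}
Fix $v\perp\cM$ and write $x_v=ty$, so that $y_0:=y(0)=\sum_\pm P_\pm BR_\pm v$. Each $R_\pm$ maps $\cM^\perp$ onto itself. So, in this step and the next, it suffices to show that $y_0=0$.

If $B\ge0$ and $u\in\ker b$, then $\ip{P_\pm u,BP_\pm u}=0$, whence $BP_\pm u=0$. Thus $y_0\perp\ker b$. The claim with $s=1$, $j=0$ gives $by_0=0$. Hence $y_0=0$.

\medskip\noindent\textbf{Step 4: Proof of (1) for $l=2n+1$.}
Applying the claim repeatedly with $s=1$ shows that $y$ has depth $\ge j:=\lceil n/2\rceil\ge1$. In particular $u:=\varepsilon y_0$ lies in $\ker b$, so $x_u$ has depth $\ge1$. Applying the claim repeatedly with $s=0$ shows that $x_u$ has depth $\ge j':=\lfloor n/2\rfloor+1$. As $2j\ge n$ and $2j'\ge n+1$, \eqref{EPhi} and \eqref{Edepth} give
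\[
\deg_m\Phi_m(v,v)\le n-1,\qquad\deg_m\Phi_m(u,u)\le n.
\]
By \eqref{ECS}, the coefficient of $m^n$ in $\Phi_m(u,v)$ vanishes. Since $(j'-1)+j=n$, this says
\begin{equation}\label{Ecross}
\big\langle[t^{j'-1}]L^{j'-1}x_u,\ \varepsilon\,[t^j]L^jy\big\rangle=0.
\end{equation}

Let $\Pi$ be the projection of $\cM$ onto $\ker b$, and let $C_0=\Pi C\Pi$. By \eqref{EbC}, $C_0$ is positive and commutes with $\varepsilon$. Put $z_i=[t^i]L^iy$. For $i<j$ we have $z_i\in\ker b$ and $z_{i+1}\in Cz_i+\ran b$. Hence $\Pi z_j=C_0^jy_0$. The same recursion for $x_u$ gives $[t^{j'-1}]L^{j'-1}x_u=C_0^{j'-1}u\in\ker b$.

Thus \eqref{Ecross} reads $\ip{y_0,C_0^ny_0}=0$, and so $\ip{y_0,Cy_0}=0$. By \eqref{EbC} this forces $R_\pm BP_\pm y_0=0$. Therefore $\|y_0\|^2=\sum_\pm\ip{R_\pm BP_\pm y_0,v}=0$.

\medskip\noindent\textbf{Step 5: Proof of (2).}
The inequalities \eqref{ECS} say that a $2\times2$ Gram matrix is eventually positive semidefinite. They now hold for the forms $\Phi_m$ of both parities, and hence for their average. The average is the form \eqref{EPhi} with every object carrying the subscript $-$ deleted. The derivation of \eqref{Esign} and Steps 2--4 apply to it unchanged, with $\cM=\ran P_+$ and $\varepsilon=1$.
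\end{proof}

\subsection{Proof of Theorem~\ref{TB} and of the sufficiency of ACC}\label{Ssuff}

Let $\sigma(A^2)$ satisfy ACC. Each of its points has a gap immediately below it, so $\sigma(A)$ is countable and $A$ has an orthonormal eigenbasis. Let $(A,B)$ have the strong BMV property of order $l$, with $l$ odd or $B\ge0$.

Suppose $A^2B\ne BA^2$. By ACC, there is a largest eigenvalue $\lambda$ of $|A|$ whose eigenprojection does not commute with $B$. The spectral subspace of $|A|$ for $[0,\lambda]$ then reduces both operators; in particular $\lambda>0$. On this subspace, Proposition~\ref{Ptop}(1) applies to $(A/\lambda,B)$ and contradicts the choice of $\lambda$. This proves $(2)\Rightarrow(1)$ in Theorem~\ref{TA}, and $(2)\Rightarrow(3)$ for odd $l$.

For Theorem~\ref{TB}, we now know that each eigenspace of $A^2$ reduces $B$. Apply Proposition~\ref{Ptop}(2) and (3), after rescaling, on each eigenspace with nonzero eigenvalue. This gives Theorem~\ref{TB}(1) and (b)$\Rightarrow$(c), respectively. If (c) holds, then $S_{m,l}(A,B)=\binom ml|A|^{m-l}B^l\ge0$, which is (a). Finally, (a)$\Rightarrow$(b) is trivial. \qed

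\section{A two-level model}\label{S3}

\begin{defn}
Let $F(t)=\sum_jF_jt^j$ have Hermitian matrix coefficients, let $w$ be a vector, and let $l\ge2$. We call $(F,w)$ \emph{absorbing of order $l$} if the Hermitian form
\[
(u,c)\longmapsto[t^l]\ip{u+tcw,\,F(t)(u+tcw)},\qquad c\in\mathbb C,
\]
is positive definite. By Schur complements, this means that
\[
F_l>0\qquad\text{and}\qquad g_l(F,w):=\ip{w,(F_{l-2}-F_{l-1}F_l^{-1}F_{l-1})w}>0.
\]
\end{defn}

The scalar function $e^t$ is never absorbing, which is the obstruction used in Section~\ref{S2}. For $x\ge0$ and $r>0$, consider instead
\[
F^{x,r}(t):=\begin{pmatrix}e^t&txe^t\\txe^t&t^2x^2e^t+e^{rt}\end{pmatrix}.
\]
Its quadratic form at $(\xi,\eta)$ is $e^t|\xi+tx\eta|^2+e^{rt}|\eta|^2$.

\begin{lemma}\label{Ltwo}
Let $l\ge2$. Then $F^{x,r}_l>0$ if and only if $lx^2<r^l$. If in addition $2(l-1)x^2>r^{l-2}$, then $(F^{x,r},w)$ is absorbing of order $l$ for some $w\in\mathbb C^2$.
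\end{lemma}

\begin{proof}
The matrix $l!\,F_l^{x,r}$ has upper left entry $1$ and determinant $r^l-lx^2$. This gives the first assertion.

For the second, let $u=(\xi,\eta)$ and $w=(\alpha,y)$, and put $f_1=\alpha+x\eta$ and $f_2=xy$. Direct expansion gives
\begin{align*}
l!\,[t^l]\,e^t|\xi+f_1t+f_2t^2|^2&=|\xi+lf_1+l(l-1)f_2|^2-l|f_1+2(l-1)f_2|^2+2l(l-1)|f_2|^2,\\
l!\,[t^l]\,e^{rt}|\eta+yt|^2&=r^{l-2}|r\eta+ly|^2-lr^{l-2}|y|^2.
\end{align*}
The sum of these is $l!\,[t^l]\ip{u+tw,F^{x,r}(t)(u+tw)}$. The last terms of the two lines combine to $l\big(2(l-1)x^2-r^{l-2}\big)|y|^2$. So this form on $\mathbb C^4$ consists of three positive squares and one negative square of independent linear forms. Since $F_l^{x,r}>0$ accounts for only two positive eigenvalues, its Schur complement has a positive eigenvalue. Take $w$ to be a corresponding eigenvector.
\end{proof}

For $q\ge2$, set
\[
x_q:=\sqrt{2/q},\qquad r_q:=e^{1/q},\qquad F^{(q)}:=F^{x_q,r_q}.
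\]
Since $2s<e^s$ for all real $s$, we have $F^{(q)}_l>0$ for \emph{every} $l\ge2$. Also $2(q-1)x_q^2=4(1-1/q)>e^{1-2/q}=r_q^{q-2}$. Indeed, this is immediate for $q=2,3$, and for $q\ge4$ the left side is at least $3$. So there exists $w^{(q)}$ with $g_q(F^{(q)},w^{(q)})>0$.

\begin{lemma}\label{Lmodel}
For every $N\ge2$ there are $\kappa_2,\dots,\kappa_N>0$ and a vector $w$ such that, with
\[
F(t):=\bigoplus_{q=2}^NF^{(q)}(\kappa_qt),
\]
the pair $(F,w)$ is absorbing of all orders $2\le l\le N$. The $\kappa_q$ can be taken arbitrarily small.
\end{lemma}

\begin{proof}
All $F_l$ with $l\ge2$ are positive definite. With $w=\bigoplus_q\kappa_q^{5/4-q/2}w^{(q)}$, we have
\[
g_l(F,w)=\sum_{q=2}^N\kappa_q^{\,l-q+1/2}\,g_l(F^{(q)},w^{(q)}).
\]
As $\kappa_q\to\infty$, the $q$th summand tends to $0$ if $l<q$, and to $+\infty$ if $l=q$. So we can choose $\kappa_2,\kappa_3,\dots$ in turn such that the partial sum up to $q$ is positive for all $2\le l\le q$. Finally, replacing $F(t)$ by $F(\kappa t)$ with $w$ fixed multiplies $g_l$ by $\kappa^{l-2}$. This gives the last assertion.
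\end{proof}

\section{Counterexamples for every $A$ with an ascending chain}\label{S4}

In this section and the next we use the formula
\begin{equation}\label{Econtour}
S_{m,l}(A,B)=\frac1{2\pi i}\oint z^mR(z)\big(BR(z)\big)^l\,dz,\qquad R(z):=(z-A)^{-1},
\end{equation}
where the contour surrounds $\sigma(A)$. It follows by expanding $(z-A-tB)^{-1}$ in powers of $t$.

\subsection{Restoring positivity by adding higher eigenvalues}

\begin{lemma}\label{Lextend}
Let $0<\lambda_1<\lambda_2<\cdots$ converge to $\lambda_\infty<\infty$, and let $N\ge2$. Let $\cK$ be a Hilbert space, and let $A_0>0$ and $B_0=B_0^*$ act on $\cH_0=\cK^d$, with $\|A_0\|<\lambda_\infty$. Then there exist distinct terms $\nu_1,\dots,\nu_n>\|A_0\|$ of the sequence, scalars $b_1,\dots,b_n\in(0,1)$, and self-adjoint operators $B^{(m)}$ on $\cH_0\oplus\cK^n$, such that:
\begin{enumerate}
\item $B^{(m)}$ compresses to $B_0$ on $\cH_0$, and $B^{(m)}\to B_0\oplus\diag(b_j)$ in norm;
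\item $S_{m,l}\big(A_0\oplus\diag(\nu_j),B^{(m)}\big)>0$ for $2\le l\le N$ and all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: The operators.}
Take $(F,w)$ from Lemma~\ref{Lmodel}, with all $\kappa_qr_q\lambda_\infty<1$, and write $w=\bigoplus_q(\alpha_q,y_q)$. Let $\pi_1,\dots,\pi_d:\cH_0\to\cK$ be the coordinate maps.

For each $g=(i,q)$ with $1\le i\le d$ and $2\le q\le N$, introduce two copies of $\cK$, indexed by $g^-$ and $g^+$. Assign to them terms $\nu_{g^-}<\nu_{g^+}$ of the sequence, all distinct and larger than $\|A_0\|$. These will be taken far along the sequence in Step 3. Fix $\nu_0>\|A_0\|$ smaller than all of them, and put $h_j=\log\nu_j$. Define
\begin{gather*}
b_{g^+}=\kappa_q\nu_{g^+},\qquad b_{g^-}=\kappa_qr_q\nu_{g^-},\qquad C_{g^+g^-}=\kappa_qx_q(\nu_{g^+}-\nu_{g^-}),\\
C_{g^+0}=\alpha_q\pi_i(\nu_{g^+}-A_0),\qquad C_{g^-0}=y_q\pi_i(\nu_{g^-}-A_0).
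\end{gather*}
Let $C_{kj}=C_{jk}^*$, and let all other off-diagonal $C_{jk}$ be zero. Let $B^{(m)}$ have diagonal blocks $B_0$ and $b_j$, and off-diagonal blocks $m\,e^{-m|h_j-h_k|/2}C_{jk}$. Then (1) holds.

\medskip\noindent\textbf{Step 2: Asymptotics.}
Write $A_j=\nu_j$ for $j\ne0$, and $R_j(z)=(z-A_j)^{-1}$. Let $D=\bigoplus_j\nu_j^{m/2}$, including $j=0$. We compute the norm limit of $m^{-l}D^{-1}S_{m,l}D^{-1}$.

Expand \eqref{Econtour} as a finite sum over paths $(j_0,\dots,j_l)$ of block indices. The constant path at $0$ contributes $o(1)$, since $\|A_0\|<\nu_0$. For any other path, let $j\ne0$ be the index on it with the largest $\nu_j$. Suppose that $j$ occurs $s+1$ times and that the path changes index $u$ times. The integrand has a pole of order at most $s+1$ at $\nu_j$, and its other singularities lie in a disc about $0$ of smaller radius. So the path contributes
\begin{equation}\label{Epath}
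m^{u+s-l}\,e^{-m\delta/2}\,\frac{\Psi+o(1)}{s!\,\nu_j^s},\qquad
\delta:=\sum_{p=1}^l|h_{j_p}-h_{j_{p-1}}|-(2h_j-h_{j_0}-h_{j_l}).
\end{equation}
Here $\Psi$ is the ordered product along the path of the operators $C_{kk'}$, the diagonal blocks of $B^{(m)}$, and the resolvents $R_k(\nu_j)$ with $k\ne j$.

We have $\delta\ge0$, with equality exactly when $h$ is first nondecreasing and then nonincreasing along the path. For such a path $u+s\le l$, with equality exactly when it pauses only at $j$. So the only surviving paths climb strictly to $j$, pause there $s$ times, and then descend strictly; the climb or the descent may be empty. Summing \eqref{Epath} over them, the limit operator has quadratic form
\begin{equation}\label{Elimit}
v\longmapsto\sum_{j\ne0}[t^l]\ e^{tb_j/\nu_j}\|G_j(t)v\|^2,
\end{equation}
where
\[
G_j(t)v=v_j+\sum_{u\ge1}\ \sum_{\nu_j>\nu_{k_1}>\dots>\nu_{k_u}}t^u\,C_{jk_1}R_{k_1}(\nu_j)C_{k_1k_2}\cdots R_{k_u}(\nu_j)v_{k_u}.
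\]

\medskip\noindent\textbf{Step 3: Positivity.}
Put $\Theta_g=(\nu_{g^-}-A_0)(\nu_{g^+}-A_0)^{-1}$. Our choices give
\begin{align*}
G_{g^-}(t)v&=v_{g^-}+ty_q\pi_iv_0,\\
G_{g^+}(t)v&=v_{g^+}+t\alpha_q\pi_iv_0+\kappa_qtx_q\big(v_{g^-}+ty_q\pi_i\Theta_gv_0\big).
\end{align*}
If every $\Theta_g$ is replaced by $1$, then \eqref{Elimit} becomes the orthogonal sum of $d$ copies of the absorbing form of $(F,w)$, tensored with $\cK$. That form is bounded below by a positive constant independent of the $\nu_j$. Now $\|\Theta_g-1\|\to0$ as $\nu_{g^\pm}\to\lambda_\infty$. So if the $\nu_j$ with $j\ne0$ are far enough along the sequence, then \eqref{Elimit} is bounded below by a positive constant for all $2\le l\le N$. This proves (2).
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{TA}}

Suppose $\sigma(A^2)$ fails ACC. We construct $B\ge0$ with $A^2B\ne BA^2$, and integers $m_2<m_3<\cdots$ with $m_k\ge k$ and $m_k\equiv k\pmod2$, such that
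\begin{equation}\label{Esparse}
S_{m_k,l}(A,B)\ge0\qquad\text{for all }2\le l\le k,
\end{equation}
possibly after replacing $A$ by $-A$. This suffices, because $S_{m,l}(-A,B)=S_{m,l}(A,B)$ when $m-l$ is even.

We may thus assume that $\sigma(A)$ contains a sequence $0<\lambda_1<\lambda_2<\cdots$ with limit $\lambda_\infty$. After passing to a subsequence, either all $\lambda_k$ are eigenvalues, and we set $\cK=\mathbb C$, or none is, and we set $\cK=\ell^2$. For all $k$ and $\delta>0$, the spectral subspace of $(\lambda_k-\delta,\lambda_k+\delta)$ contains a subspace isomorphic to $\cK$ that reduces $A$. In the second case this is because the spectral subspace is infinite-dimensional. Call such a subspace a \emph{$\delta$-copy of $\cK$ at $\lambda_k$}.

We build reducing subspaces $\cH_1\subset\cH_2\subset\cdots$, each a finite sum of copies of $\cK$, and operators $B_n$ on $\cH_n$. With $A_n=A|_{\cH_n}$, they will satisfy
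\[
A_n>0,\quad\|A_n\|<\lambda_\infty,\quad0<B_n<1,\quad S_{m_k,l}(A_n,B_n)>0\ \ (2\le l\le k\le n),
\]
and $B_{n+1}$ will compress to $B_n$. Let $\cH_1$ be the sum of $\delta$-copies at $\lambda_1$ and $\lambda_2$, for small $\delta$, and let $B_1=\frac14\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The two blocks of $A_1^2$ have disjoint spectra, so $B_1$ does not commute with $A_1^2$.

Given stage $n$, apply Lemma~\ref{Lextend} to $(A_n,B_n)$ with $N=n+1$. The pair formed by $A_n\oplus\diag(\nu_j)$ and $B_n\oplus\diag(b_j)$ satisfies the finitely many strict inequalities of stage $n$. They therefore persist for $B^{(m)}$ when $m$ is large. Fix a large $m=m_{n+1}$ of the required parity, and set $B_{n+1}=B^{(m)}$. Now identify the new copies of $\cK$ with $\delta$-copies at the $\nu_j$. For small $\delta$ these are orthogonal to each other and to $\cH_n$, and $A$ differs from $\diag(\nu_j)$ on them by at most $\delta$. So all the strict inequalities hold at stage $n+1$.

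The operators $B_n\oplus0$ converge strongly to some $B\ge0$ that compresses to each $B_n$. Hence $A^2B\ne BA^2$. Multiplication is strongly continuous on bounded sets, so \eqref{Esparse} holds. Together with Section~\ref{Ssuff}, this proves all of Theorem~\ref{TA} except the assertion about even $l$.

Let $l$ be even. If $A^2$ is scalar then (3) is trivial, and if ACC fails then (3) fails by the above. In the remaining case $A$ has eigenvalues $\lambda,\mu$ with $|\lambda|>|\mu|$. Let $B$ exchange two corresponding unit eigenvectors and vanish on their orthogonal complement, so that $A^2B\ne BA^2$. Then $S_{m,l}(A,B)$ vanishes on the complement and is diagonal on the two eigenvectors. Its two diagonal entries are
\[
[z^{m-l}]\,(1-\lambda z)^{-s-1}(1-\mu z)^{s-l}\sim\frac{m^s\lambda^{m-l}}{s!\,(1-\mu/\lambda)^{l-s}},\qquad s=\tfrac l2,\ \tfrac l2-1.
\]
Both are positive for large even $m$, so (3) fails. \qed

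\section{Noncommuting pairs with positivity for all exponents}\label{S5}

Fix $N\ge2$. Throughout this section, $2\le l\le N$. We first realize the model of Section~\ref{S3} by a matrix exponential, and then stack rescaled copies of it whose ranges of validity overlap.

\subsection{An absorbing exponential}

\begin{lemma}\label{Lexp}
There exist Hermitian matrices $a$ and $b>0$, a unit vector $w$, and $\rho>1$, such that $E^\beta(t):=e^{\beta(a+tb)}$ has the following properties for all $2\le l\le N$:
\begin{enumerate}
\item $E_l^\beta>0$ for $0<\beta\le1$;
\item $(E^\beta,w)$ is absorbing of order $l$ for $\rho^{-2}\le\beta\le\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
First fix $(x,r)=(x_q,r_q)$. For large $d$, let
\[
a=\begin{pmatrix}d&0\\0&0\end{pmatrix},\qquad b=\begin{pmatrix}1&\epsilon\\\epsilon&r\end{pmatrix}>0,\qquad\epsilon=xde^{-d/2}.
\]
The next estimates are uniform for complex $|t|\le1$ and $\beta\in[\frac14,1]$. The eigenvalues of $a+tb$ are $\theta_1=d+t+\delta$ and $\theta_2=rt-\delta$, with $\delta=t^2\epsilon^2d^{-1}(1+O(1/d))$. Moreover,
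\[
E^\beta(t)=e^{\beta\theta_2}+\frac{e^{\beta\theta_1}-e^{\beta\theta_2}}{\theta_1-\theta_2}(a+tb-\theta_2),\qquad
\frac{e^{\beta\theta_1}-e^{\beta\theta_2}}{\theta_1-\theta_2}=\frac{e^{\beta(d+t)}}d\big(1+O(1/d)\big).
\]
Put $x(\beta)=x\beta^{-1}e^{(\beta-1)d/2}$, which lies in $[0,x]$ when $d\ge8$. Comparing entries gives
\begin{equation}\label{Emodel}
e^{-\beta a/2}E^\beta(t)e^{-\beta a/2}=F^{x(\beta),r}(\beta t)+O(1/d).
\end{equation}
By Lemma~\ref{Ltwo}, $F_l^{x',r}$ is uniformly positive definite for $x'\in[0,x]$. So Cauchy's estimates give $E_l^\beta>0$ for $\beta\in[\frac14,1]$ and large $d$.

For $\beta\le\frac14$, use the Dyson formula
\[
E_l^\beta=\int_{s_i\ge0,\ s_0+\dots+s_l=\beta}e^{s_0a}be^{s_1a}\cdots be^{s_la}\,ds_1\cdots ds_l.
\]
With $\epsilon$ replaced by $0$, this is at least $\beta^l/l!$. Restoring $\epsilon$ changes it by $O(\beta^l\epsilon e^{d/4})=O(\beta^lde^{-d/4})$. So (1) holds for large $d$.

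Now take the direct sum over $2\le q\le N$ of the pairs $(a,\kappa_qb)$, with $\kappa_q$ and $(F,w)$ from Lemma~\ref{Lmodel}. Property (1) is preserved. By \eqref{Emodel}, $e^{-a/2}E^1e^{-a/2}\to F$ coefficientwise as $d\to\infty$. So for a fixed large $d$, the pair $(E^1,e^{-a/2}w)$ is absorbing of orders $2,\dots,N$. Normalize this vector. Continuity in $\beta$ then gives (2).
\end{proof}

\subsection{Proof of Theorem~\ref{TC}}

\textbf{Step 1: The construction.}
Fix $a,b,w,\rho$ as in Lemma~\ref{Lexp}, with $a,b$ acting on $\mathbb C^s$. Subtracting a scalar from $a$ does not affect that lemma. So we may assume that some circle $\gamma$, centered on the real axis and lying in the open left half-plane, surrounds $\sigma(a)$ at distance at least $2$.

Below, $c$ and $C$ are positive constants that depend only on these data and $N$, and may change from line to line. The integer $k_0$ is large in terms of the same data. Put
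\[
\tau_k=\rho^k,\qquad M_k=\tau_k^2,\qquad\lambda_k=e^{-1/\tau_k}.
\]
For $k\ge k_0$, take any nonzero Hilbert spaces $\cH_k=\mathbb C^s\otimes\cK_k$, isometries $V_k:\bigoplus_{k_0\le j<k}\cH_j\to\cK_k$, and self-adjoint operators $a_k$ on $\cH_k$ with $\|a_k-a\otimes1\|\le1/k$. On $\bigoplus_{k\ge k_0}\cH_k$, define self-adjoint $A$ and $B$ by
\begin{equation}\label{Edef}
\begin{gathered}
A=\bigoplus_kA_k,\qquad A_k=\lambda_k\Big(1+\frac{a_k}{M_k}\Big),\qquad B_{kk}=b\otimes1,\\
B_{kj}v_j=e^{-(\tau_k-\tau_j)/2}\,w\otimes V_kv_j,\qquad B_{jk}=B_{kj}^*\qquad(j<k).
\end{gathered}
\end{equation}
We write $b$ for $b\otimes1$, and $P_k$ for the projection onto $\cH_k$.

For large $k_0$ we have $\frac12\le A\le1$. By the Schur test, the norm of the off-diagonal part of $B$ tends to $0$ as $k_0\to\infty$. So $B$ is bounded and $B>0$.

The circle $\Gamma_k=\{\lambda_k(1+\zeta/M_k):\zeta\in\gamma\}$ surrounds $\sigma(A_k)$. It lies in the disc $|z|\le\lambda_k$, within $C/\tau_k^2$ of $\lambda_k$. On the other hand, $|\lambda_j-\lambda_k|\ge c/\tau_{\min(j,k)}$ for $j\ne k$. Hence these circles bound disjoint discs, and
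\begin{equation}\label{Eres}
\|(z-A_j)^{-1}\|\le C\tau_k\qquad(j\ne k,\ z\in\Gamma_k\cup\{\lambda_k\}).
\end{equation}
In particular each $P_k$ is a spectral projection of $A$. As $B_{k+1,k}\ne0$, we get $AB\ne BA$.

We now fix $m\ge l$ and show that $S_{m,l}(A,B)\ge0$. By strong convergence, it suffices to do so for the compressions of $A,B$ to $\bigoplus_{k\le k_1}\cH_k$, for all $k_1$ with $M_{k_1}\ge m$. We work with these compressions in Steps 2--5; no constant will depend on $m$ or $k_1$. By \eqref{Econtour},
\[
S_{m,l}(A,B)=\sum_kT_k,\qquad T_k:=\frac1{2\pi i}\oint_{\Gamma_k}z^mR(BR)^l\,dz.
\]

\medskip\noindent\textbf{Step 2: A weighted bound.}
Fix $k$. We conjugate by exponential weights, in the manner of Combes and Thomas \cite{CT}. Set
\[
\omega_{kj}=\begin{cases}e^{-(\tau_k-\tau_j)/2},&j\le k,\\e^{-(\tau_{k+1}-\tau_k)/2},&j>k,\end{cases}
\qquad\Omega=\sum_j\omega_{kj}P_j,\qquad\widetilde B=\Omega B\Omega^{-1}.
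\]
Since $\|B_{ij}\|\le Ce^{-|\tau_i-\tau_j|/2}$, we have
\[
\|\widetilde B_{ij}\|\le C\exp\big(-\tfrac12|\tau_{\max(i,k+1)}-\tau_{\max(j,k+1)}|\big).
\]
So $\|\widetilde B\|\le Ck$ by the Schur test.

Write $R=R'+R''$ with $R'=RP_k$. Expand $R(BR)^l$ into the $2^{l+1}$ words $R_0BR_1\cdots BR_l$ with $R_i\in\{R',R''\}$. The word without $R'$ is holomorphic inside $\Gamma_k$, and we discard it. In any other word, choose $i$ with $R_i=R'$. Since $\Omega$ commutes with $R'$ and $R''$, and $\Omega P_k=P_k$, the word equals
\begin{equation}\label{Eword}
\Omega\,R_0\widetilde B^*R_1\cdots\widetilde B^*R_i\,\widetilde BR_{i+1}\cdots\widetilde BR_l\,\Omega.
\end{equation}
On $\Gamma_k$ we have $\|R'\|\le CM_k$ and $\|R''\|\le C\tau_k$. Therefore, for every $m$,
\begin{equation}\label{Ecrude}
|\ip{v',T_kv}|\le\tau_k^C\lambda_k^m\,\|\Omega v'\|\,\|\Omega v\|.
\end{equation}

\medskip\noindent\textbf{Step 3: The range $M_{k-1}\le m\le M_{k+1}$.}
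Here $\beta:=m/M_k\in[\rho^{-2},\rho^2]$. Given $v=(v_j)$, put
\[
u=v_k,\qquad f=\frac{\lambda_k}{M_k}\sum_{j\ne k}\omega_{kj}(\lambda_k-A_j)^{-1}v_j,\qquad y=P_k\widetilde Bf.
\]
Let $f_<$ and $f_>$ be the parts of $f$ with $j<k$ and $j>k$. By \eqref{Eres} and \eqref{Edef},
\begin{gather}
cM_k^{-1}\omega_{kj}\|v_j\|\le\|f_j\|\le\omega_{kj}\|v_j\|\qquad(j\ne k),\label{Ef}\\
y=w\otimes V_kf_<+y',\qquad\|y'\|\le C\|f_>\|.\label{Ey}
\end{gather}
For the last bound, note that $\|\widetilde B_{kj}\|\le e^{-(\tau_j-\tau_{k+1})/2}$ when $j>k$.

For $z=\lambda_k(1+\zeta/M_k)\in\Gamma_k$, put $Q=(\zeta-a_k)^{-1}$. By \eqref{Eres} and the resolvent identity,
\[
R'=\frac{M_k}{\lambda_k}QP_k,\qquad R''\Omega v=\frac{M_k}{\lambda_k}\big(1+O(\tau_k^{-1})\big)f,\qquad\|R''\|=\frac{M_k}{\lambda_k}O(\tau_k^{-1}).
\]
Evaluate the quadratic form of each word \eqref{Eword} at $v$, and divide by $(M_k/\lambda_k)^{l+1}$. A word with $R''$ among $R_1,\dots,R_{l-1}$ gives $O(k^l/\tau_k)(\|u\|^2+\|f\|^2)$. Up to an error of the same size, the four remaining words add up to
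\[
\ip{u,Q(bQ)^lu}+\ip{u,Q(bQ)^{l-1}y}+\ip{y,Q(bQ)^{l-1}u}+\ip{y,Q(bQ)^{l-2}y}.
\]
By \eqref{Ey}, replacing $a_k$ by $a\otimes1$ here costs $O(1/k)(\|u\|^2+\|f\|^2)$. Also $dz=(\lambda_k/M_k)\,d\zeta$ and $z^m=\lambda_k^m(e^{\beta\zeta}+O(1/M_k))$. Integrating over $\gamma$ yields
\[
\frac{\ip{v,T_kv}}{\lambda_k^{m-l}M_k^l}=[t^l]\ip{u+ty,(E^\beta(t)\otimes1)(u+ty)}+O(1/k)\big(\|u\|^2+\|f\|^2\big).
\]
By Lemma~\ref{Lexp}(2), compactness of the range of $\beta$, and \eqref{Ey}, the right side is at least $c(\|u\|^2+\|f_<\|^2)-C\|f_>\|^2$. Using \eqref{Ef} and $l\ge2$, we conclude that
\begin{equation}\label{Ecurrent}
\ip{v,T_kv}\ge\lambda_k^m\Big(c\sum_{j\le k}\omega_{kj}^2\|v_j\|^2-\tau_k^C\sum_{j>k}\omega_{kj}^2\|v_j\|^2\Big).
\end{equation}

\medskip\noindent\textbf{Step 4: The range $l\le m<M_{k-1}$.}
We first check that $S_{m,l}(1+a_k/M_k,b)\ge c$. Let $\beta=m/M_k$. Each of the $\binom ml$ words in this Hurwitz product is within $\|b\|^l(e^{\beta\|a_k\|}-1)$ of $b^l>0$. This settles the case $\beta\le\beta_0$, for a small constant $\beta_0$. For $\beta_0\le\beta\le1$, we have $(1+(a_k+tb)/M_k)^m=E^\beta(t)\otimes1+O(1/k)$ uniformly for complex $|t|\le1$. Hence
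\[
M_k^{-l}S_{m,l}(1+a_k/M_k,b)=E_l^\beta\otimes1+O(1/k),
\]
and Lemma~\ref{Lexp}(1) applies.

In $P_kT_kP_k$, the word involving only $R'$ therefore contributes $S_{m,l}(A_k,b)\ge c\lambda_k^m$. Every other nonzero word contains $P_kB(1-P_k)$, whose norm is at most $Ce^{-c\tau_k}$. These words contribute at most $\lambda_k^m\tau_k^Ce^{-c\tau_k}$ in norm. Thus $\ip{v_k,T_kv_k}\ge c\lambda_k^m\|v_k\|^2$. Bounding the other terms by \eqref{Ecrude} and the AM--GM inequality, we obtain
\begin{equation}\label{Efuture}
\ip{v,T_kv}\ge\lambda_k^m\Big(c\|v_k\|^2-\tau_k^C\sum_{j\ne k}\omega_{kj}^2\|v_j\|^2\Big).
\end{equation}

\medskip\noindent\textbf{Step 5: Summation.}
Call $(k,j)$ \emph{favorable} if either $j=k$ and $m\le M_{k+1}$, or $j<k$ and $M_{k-1}\le m\le M_{k+1}$. Combine \eqref{Ecurrent}, \eqref{Efuture} and, for $m>M_{k+1}$, \eqref{Ecrude}. This gives
\[
\ip{v,S_{m,l}(A,B)v}\ge\sum_j\|v_j\|^2\sum_k\chi_{kj}\lambda_k^m\omega_{kj}^2,\qquad
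\chi_{kj}=\begin{cases}c_1,&(k,j)\text{ favorable},\\-\tau_k^C,&\text{otherwise},\end{cases}
\]
with $c_1>0$ independent of $k_0$. It remains to show that the inner sum is positive for each $j$.

Let $\psi(k)=m/\tau_k+\tau_k$. For $k\ge j$ we have $\lambda_k^m\omega_{kj}^2=e^{\tau_j-\psi(k)}$. Moreover,
\begin{equation}\label{Epsi}
\psi(k+1)-\psi(k)=(\tau_{k+1}-\tau_k)\Big(1-\frac m{\tau_k\tau_{k+1}}\Big).
\end{equation}
Let $n$ minimize $\psi$ over all integers $k\ge j$, and set $W=e^{\tau_j-\psi(n)}\ge\lambda_j^m$. By \eqref{Epsi}, $m\le\tau_n\tau_{n+1}$, and if $n>j$ then also $m\ge\tau_{n-1}\tau_n$. So $n\le k_1$, and $(n,j)$ is favorable. It contributes $c_1W$.

The unfavorable $k$ are of three kinds.
\begin{itemize}
\item If $k<j$, then $\lambda_k^m\omega_{kj}^2\le\lambda_j^me^{-(\rho-1)\tau_k}$.
\item If $k\ge j$ and $m>M_{k+1}$, then $\psi(k)-\psi(n)\ge\psi(k)-\psi(k+1)\ge(\rho-1)^2\tau_k$.
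\item If $k>j$ and $m<M_{k-1}$, then $\psi(k)-\psi(n)\ge\psi(k)-\psi(k-1)\ge(1-\rho^{-1})^2\tau_k$.
\end{itemize}
In each case $\lambda_k^m\omega_{kj}^2\le We^{-c\tau_k}$. So the inner sum is at least
\[
W\Big(c_1-\sum_{k\ge k_0}\tau_k^Ce^{-c\tau_k}\Big).
\]
This is positive once $k_0$ is large, uniformly in $j$, $m$ and $k_1$. Hence the pair \eqref{Edef} satisfies \eqref{Eall}.

\medskip\noindent\textbf{Step 6: The choice of $A$.}
For the first assertion of the theorem, take $\cK_{k_0}=\mathbb C$, and $\cK_k=\bigoplus_{k_0\le j<k}\cH_j$ for $k>k_0$, with $a_k=a\otimes1$. Each $\cH_k$ is finite-dimensional and $\|1-A_k\|\to0$. So $1-A$ is positive and compact.

For the second, let $A\ge0$ be given, and rescale it so that $\sigma(A)\supseteq[1-\delta,1]$ for some $\delta>0$. Diagonalize $a=\diag(\alpha_1,\dots,\alpha_s)$. For large $k_0$, all the points $\lambda_k(1+\alpha_i/M_k)$ with $k\ge k_0$ lie in $(1-\delta,1)$. Choose pairwise disjoint nonempty open intervals $I_{k,i}\subset(1-\delta,1)$, each contained in the $\lambda_k/(kM_k)$-neighborhood of the corresponding point.

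The spectral subspace of $I_{k,i}$ is infinite-dimensional, so it contains a copy of $\ell^2$ that reduces $A$. Let $\cH_k\cong\mathbb C^s\otimes\ell^2$ be the sum of these copies over $i$. Then $A|_{\cH_k}$ has the form in \eqref{Edef}, and the isometries $V_k$ exist. Define $B$ by \eqref{Edef} on $\bigoplus_k\cH_k$, and as the identity on the orthogonal complement. On the complement, $S_{m,l}(A,B)=\binom mlA^{m-l}\ge0$. So \eqref{Eall} holds. \qed

\end{document}
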